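# Primitive vectors of Kac modules from a single monomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Hughes and King proved that every unlinked code of a dominant weight gives a primitive vector in the corresponding Kac module of $\mathfrak{sl}(m|n)$. We give a short proof that treats all codes at once. The primitive vector is the unique highest weight vector for the even subalgebra whose coefficient at $v_\lambda$ is one prescribed exterior monomial. The only results we quote are the PBW theorem and the textbook presentation of a finite-dimensional simple module of a reductive Lie algebra.

## 1. Introduction

**Previous results.** Hughes, King and Van der Jeugt [HKV] conjectured that the composition factors of a Kac module are indexed by certain codes. Su, Hughes and King [SHK, Theorems 6.6 and 6.12] proved that each *unlinked* code gives a primitive vector, that is, a nonzero weight vector killed by all positive root vectors. They build the vector row by row from a family of operators on the enveloping algebra. Their proof then uses an induction, a Casimir argument, a comparison of two candidate vectors, and a further induction for decomposable codes.

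Shorter arguments are known in special cases. The case of a single odd root is due to Serganova [Se, Theorem 5.5], with constructive proofs by Musson [Mu, §10.2] and by Liu, Luo and Wang [LLW]. Su and Zhang [SZ, Lemma 4.6] obtain one chain of primitive vectors from socles of Kac modules of subalgebras.

The composition factors were determined by Serganova [Se] and Brundan [Br], and Su [Su] deduced the conjecture of [HKV]. Multiplicities alone do not show which factors come from primitive vectors. That question can be transferred to Khovanov arc algebras or to generalized Verma modules by the equivalences of Brundan and Stroppel [BS]. There one has the submodule theory of [BDHS, §8] and the classification of homomorphisms in [BC, BES]. This route requires both an equivalence of categories and a substantial theorem on the other side of it.

**What is new.** We prove the full theorem of [SHK] by one calculation in an exterior algebra (§3) and one observation about lattice walks (§4). There is no recursive construction, no Casimir argument, and no distinction between decomposable and indecomposable codes. None of the results above is used.

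The proof also gives a sharper statement. In the language of [SHK], the primitive vector has *exactly one prime term*, whereas [SHK] identifies only its leading term. This yields the non-recursive formula (1) below.

Describing highest weight vectors of a tensor product by one coefficient is a classical idea of Parthasarathy, Ranga Rao and Varadarajan [PRV]. Its uniqueness half also appears in [SHK, Lemma 5.2] and [LLW]. Here we use the existence half as well.

## 2. The theorem

### Notation

We work with $\mathfrak g=\mathfrak{gl}(m|n)$ over $\mathbb C$. Every Kac module of $\mathfrak{sl}(m|n)$ is the restriction of one for $\mathfrak g$, and the positive root vectors are the same. Our $m,n$ are the $m+1,n+1$ of [SHK].

A *cell* is a position $(i,j)$ of an $m\times n$ matrix, with row $1$ on top. Put $j'=m+j$ and, in terms of matrix units,
$$e_{ij}=E_{ij'},\qquad f_{ij}=E_{j'i}.$$
These span $\mathfrak g_1$ and $\mathfrak g_{-1}$ respectively. Let $\beta_{ij}$ be the weight of $e_{ij}$. Let $\mathfrak n$ be the strictly upper triangular part of $\mathfrak g_0=\mathfrak{gl}_m\oplus\mathfrak{gl}_n$.

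Fix a dominant integral weight $\lambda=(\lambda_1,\dots,\lambda_{m+n})$. Thus $a_p=\lambda_p-\lambda_{p+1}$ is a nonnegative integer for $p\ne m$. Let $L$ be the simple $\mathfrak g_0$-module with highest weight vector $v_\lambda$, and let $\mathfrak g_1$ act on it by zero. By the PBW theorem, the Kac module is
$$K=U(\mathfrak g)\otimes_{U(\mathfrak g_0+\mathfrak g_1)}L=\Omega\otimes L,\qquad \Omega=\textstyle\bigwedge\mathfrak g_{-1}.$$
A nonzero weight vector is *primitive* if it is killed by $\mathfrak n+\mathfrak g_1$.

Let $\xi\in L^*$ take the value $1$ on $v_\lambda$ and vanish on the other weight spaces. Put
$$\pi=1\otimes\xi:K\longrightarrow\Omega .$$
For a set $D$ of cells, let $f_D=\prod_{(i,j)\in D}f_{ij}\in\Omega$, with the factors in any fixed order.

### Chains and codes

We recall the definitions from [SHK, §§III–IV]. The *atypicality matrix* is
$$A(i,j)=(\lambda+\rho,\beta_{ij})=\lambda_i+\lambda_{j'}+m+1-i-j .$$
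Its entries drop by a positive integer at each step right or down. Its zeros can therefore be numbered $z_1,\dots,z_r$, each strictly below and strictly to the left of the next. Write $z_s=(b_s,c_s)$. For $s<t$, the zeros $z_s,z_t$ are *$c$-related* if
$$A(b_t,c_s)<(b_s-b_t)+(c_t-c_s).$$

Two sequences of lattice points start at a zero $z=(b,c)$:

- the *west chain* $(b+\lambda_{j'}-\lambda_{c'},\ j)$, for $j=c,c-1,\dots,1$;
- the *south chain* $(i,\ c-\lambda_b+\lambda_i)$, for $i=b,b+1,\dots,m$.

The *south-west chain* $SW(z)$ is what remains when they are cut off where they meet or cross. Precisely, keep $z$. Then follow the west chain as long as it stays in the matrix and strictly to the left of the south chain. Likewise follow the south chain as long as it stays in the matrix and strictly below the west chain.

A *code* is an array of $r$ columns of labels obeying six rules [SHK, Definition 3.9]. It is *unlinked* if no two columns have the same nonzero top label. The weight attached to an unlinked code depends only on the set $Z$ of those $z_s$ for which column $s$ is nonzero. By [SHK, Definition 4.16], it is
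$$\Sigma=\lambda-\sum_{(i,j)\in D}\beta_{ij},\qquad\text{where }D=\bigcup_{z\in Z}SW(z).$$

Rules (i) and (ii) require the top label of a nonzero column $t$ to occur in column $s<t$ whenever $z_s,\dots,z_{t-1}$ are all $c$-related to $z_t$. Thus $Z$ is *closed*, in the following sense:

> If $z_t\in Z$ and $z_s,\dots,z_{t-1}$ are all $c$-related to $z_t$, then $z_s\in Z$.

This is the only property of codes that we need.

**Theorem.** *Let $Z$ be a closed set of zeros, for example the set given by an unlinked code. Define $D$ and $\Sigma$ as above. There is a unique $v\in K$ with $\mathfrak nv=0$ and $\pi(v)=f_D$, and this vector is primitive of weight $\Sigma$.*

*Explicitly, choose $x_1,\dots,x_N\in U(\mathfrak n)$ so that the $x_k\xi$ form a basis of $L^*$, and let $w_1,\dots,w_N$ be the dual basis of $L$. Then*
$$v=\sum_{k=1}^N(x_k\cdot f_D)\otimes w_k. \tag{1}$$

The negative root vectors generate $K$ from $v_\lambda$, so $v=g_\Sigma v_\lambda$ for some $g_\Sigma$ in their enveloping algebra. Hence the theorem contains Theorems 6.6 and 6.12 of [SHK]. In particular, $K$ has a composition factor of highest weight $\Sigma$.

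## 3. When a monomial gives a primitive vector

Let $D$ be any set of cells. For a cell $p$, let $\operatorname{arm}(p)$ count the cells of $D$ to the right of $p$ in its row. Let $\operatorname{leg}(p)$ count the cells of $D$ above $p$ in its column.

**Proposition.** *The conclusions of the Theorem hold for every set $D$ with the following three properties.*

**(D1)** *For $i<m$, at most $a_i$ cells $(i,j)\in D$ have $(i+1,j)\notin D$. For $j<n$, at most $a_{j'}$ cells $(i,j+1)\in D$ have $(i,j)\notin D$.*

**(D2)** *If $D$ contains the top left and bottom right corners of a rectangle, it contains the other two corners.*

**(D3)** *$A(p)=\operatorname{arm}(p)-\operatorname{leg}(p)$ for all $p\in D$.*

Write $K^{\mathfrak n}$ for the space of vectors killed by $\mathfrak n$.

**Lemma 1** (cf. [PRV]). *The map $\pi$ is injective on $K^{\mathfrak n}$. Moreover, $\pi(K^{\mathfrak n})$ consists of the $\omega\in\Omega$ with $E_{p,p+1}^{a_p+1}\cdot\omega=0$ for all $p\neq m$.*

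*Proof.* We have $K^{\mathfrak n}=\operatorname{Hom}_{\mathfrak n}(L^*,\Omega)$, and $\pi$ is evaluation at $\xi$. The module $L^*$ is simple, with lowest weight vector $\xi$ of weight $-\lambda$. Its standard presentation [Hu, §21.4], with positive and negative roots exchanged, gives
$$L^*\cong U(\mathfrak n)\Big/\sum_{p\ne m}U(\mathfrak n)E_{p,p+1}^{a_p+1},\qquad \xi\mapsto 1 .$$
Both assertions follow. ∎

Let $\partial_{ij}$ be the odd derivation $\partial/\partial f_{ij}$ of $\Omega$, so that $\partial_{ij}f_{kl}+f_{kl}\partial_{ij}=\delta_{ik}\delta_{jl}$. The adjoint action of $\mathfrak g_0$ on $\Omega$ is
$$E_{ik}\mapsto-\sum_l f_{kl}\partial_{il},\qquad E_{l'j'}\mapsto\sum_k f_{kl}\partial_{kj}. \tag{2}$$

**Lemma 2.** *Fix a cell $(i,j)$ and put $t_{kl}=f_{kl}\partial_{kj}\partial_{il}$. For every $v\in K^{\mathfrak n}$,*
$$\pi(e_{ij}v)=\Big(A(i,j)\,\partial_{ij}+\sum_{k\le i,\ l\ge j}t_{kl}-\sum_{k>i,\ l<j}t_{kl}\Big)\pi(v). \tag{3}$$

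*Proof.* On $\Omega\otimes L$ we have
$$e_{ij}=\sum_k\partial_{kj}\otimes E_{ik}+\sum_l\partial_{il}\otimes E_{l'j'}+\sum_{k,l}t_{kl}\otimes1. \tag{4}$$
Indeed, both sides kill $1\otimes L$, so it suffices to compare their anticommutators with each $f_{pq}$. For the right side this is
$$\delta_{jq}\Big(1\otimes E_{ip}-\sum_l f_{pl}\partial_{il}\otimes1\Big)+\delta_{ip}\Big(1\otimes E_{q'j'}+\sum_kf_{kq}\partial_{kj}\otimes1\Big).$$
By (2), this is the action of $\delta_{jq}E_{ip}+\delta_{ip}E_{q'j'}=[e_{ij},f_{pq}]$, which proves (4).

Put $\omega=\pi(v)$ and let $x\in\mathfrak g_0$. Then $\pi((1\otimes x)v)$ equals $0$ if $x$ is strictly lower triangular, and $\lambda(x)\omega$ if $x$ is diagonal. It equals $-x\cdot\omega$ if $x\in\mathfrak n$, because then $xv=0$. So (2) and (4) give
$$\pi(e_{ij}v)=\Big((\lambda_i+\lambda_{j'})\partial_{ij}+\sum_{k>i}\sum_l\partial_{kj}f_{kl}\partial_{il}-\sum_{l<j}\sum_k\partial_{il}f_{kl}\partial_{kj}+\sum_{k,l}t_{kl}\Big)\omega .$$
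Now substitute
$$\partial_{kj}f_{kl}\partial_{il}=\delta_{jl}\partial_{ij}-t_{kl},\qquad \partial_{il}f_{kl}\partial_{kj}=\delta_{ik}\partial_{ij}+t_{kl}.$$
The coefficient of $\partial_{ij}$ becomes $\lambda_i+\lambda_{j'}+(m-i)-(j-1)=A(i,j)$. The coefficient of $t_{kl}$ becomes $1-\mathbf 1_{k>i}-\mathbf 1_{l<j}$. This is (3). ∎

*Proof of the Proposition.* By (2), and up to signs, $E_{i,i+1}$ acts on a monomial by moving one cell of row $i$ into a vacancy directly below it, summed over all choices. Similarly, $E_{j',j'+1}$ moves one cell of column $j+1$ into a vacancy directly to its left. So (D1) gives $E_{p,p+1}^{a_p+1}\cdot f_D=0$ for all $p\ne m$.

By Lemma 1 there is a unique $v\in K^{\mathfrak n}$ with $\pi(v)=f_D$. It is nonzero. It has weight $\Sigma$, since $\pi$ shifts weights by $-\lambda$ and is injective on $K^{\mathfrak n}$. As a map $L^*\to\Omega$ it sends $x\xi$ to $x\cdot f_D$ for $x\in U(\mathfrak n)$, which is (1).

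Apply (3) to $v$. A term $t_{kl}f_D$ with $k\ne i$ and $l\ne j$ vanishes unless $(k,j)$ and $(i,l)$ both lie in $D$. In either sum of (3), these two cells are the top left and bottom right corners of a rectangle, in some order. By (D2), $(k,l)$ then lies in $D$ too, and the term vanishes because $f_{kl}^2=0$.

The remaining operators are $t_{ij}=0$ and
$$t_{kj}=(f_{kj}\partial_{kj})\partial_{ij}\quad(k<i),\qquad t_{il}=-(f_{il}\partial_{il})\partial_{ij}\quad(l>j).$$
The operator $f_{pq}\partial_{pq}$ fixes the monomials containing $f_{pq}$ and kills the others. Therefore
$$\pi(e_{ij}v)=\big(A(i,j)+\operatorname{leg}(i,j)-\operatorname{arm}(i,j)\big)\,\partial_{ij}f_D .$$
This is zero by (D3) if $(i,j)\in D$, and because $\partial_{ij}f_D=0$ otherwise.

Thus $\mathfrak g_1v\subseteq\ker\pi$. The space $\mathfrak g_1v$ is $\mathfrak n$-stable and spanned by weight vectors. If it were nonzero, a vector of maximal weight in it would lie in $K^{\mathfrak n}\cap\ker\pi$, contradicting Lemma 1. Hence $\mathfrak g_1v=0$, and $v$ is primitive. ∎

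## 4. South-west chains are level sets

It remains to check (D1)–(D3) for the set $D$ of the Theorem. If $A$ has no zero, then $D$ is empty and there is nothing to check. Otherwise, adding a multiple of the supertrace to $\lambda$ makes all $\lambda_p$ integers without changing $A$ or the chains. Put
$$P(i,j)=\lambda_i-j,\qquad Q(i,j)=i-m-1-\lambda_{j'},\qquad H=\min(P,Q).$$
Then $A=P-Q$, and unit steps change $P$ and $Q$ as follows.

| Step | Change in $P$ | Change in $Q$ |
|---|---|---|
| down, from row $i$ | $-a_i$ | $+1$ |
| left, into column $j$ | $+1$ | $-a_{j'}$ |

So $P$ is weakly decreasing, and $Q$ weakly increasing, in both coordinates. Below, "symmetrically" refers to exchanging down with left and $P$ with $Q$.

The definitions of §2 now become simple. At a zero $z$ we have $P=Q=H(z)$. The west chain of $z$ is given by $Q=H(z)$, and its south chain by $P=H(z)$. After $z$, the set $SW(z)$ follows the west chain while $P>H(z)$, and the south chain while $Q>H(z)$. Also, for $s<t$,
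$$A(b_t,c_s)=\big(H(z_t)+c_t-c_s\big)-\big(H(z_s)-b_s+b_t\big).$$
Hence
$$z_s,z_t\text{ are $c$-related}\iff H(z_s)>H(z_t). \tag{5}$$

An *$h$-walk* is a path of unit steps down or left through cells with $H\ge h$. Given a zero $z=(b,c)$, put $h=H(z)$ and follow an $h$-walk from $z$ until it cannot be continued. Let $(b^*,c^*)$ be its last cell, and define
$$R_z=[b,b^*]\times[c^*,c],\qquad D_z=\{p\in R_z:H(p)\ge h\}.$$
By monotonicity,
$$Q\le h\text{ on the top row of }R_z,\qquad P\le h\text{ on its right column}. \tag{6}$$

**Lemma 3.**

(a) *No $h$-walk can leave $R_z$. A zero south-west of $z$ lies either in $R_z$, or both strictly below and strictly to the left of $R_z$.*

(b) *$SW(z)=\{p\in R_z:H(p)=h\}$. Every zero $y\ne z$ in $R_z$ has $H(y)>h$.*

(c) *Every cell of $D_z$ lies in $SW(y)$ for some zero $y\in R_z$.*

*Proof.* (a) The chosen walk cannot be continued, so $P(b^*+1,c^*)<h$ and $Q(b^*,c^*-1)<h$ whenever these cells exist. By monotonicity,
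$$P<h\le Q\ \text{ on }\{i>b^*,\ j\ge c^*\},\qquad Q<h\le P\ \text{ on }\{i\le b^*,\ j<c^*\}. \tag{7}$$
These two regions contain no zero and no cell with $H\ge h$. This proves (a).

(b) Let $c^*\le j<c$. The chosen walk enters column $j$ by a left step, at a cell $(k,j)$ with $P>h$ and $Q\ge h$. By (6), we have $Q(i,j)=h$ for some $i$ with $b\le i\le k$. This is the cell of the west chain in column $j$. It lies in $R_z$ and has $P(i,j)\ge P(k,j)>h$. In particular $A(i,j)>0$, so a zero in column $j$ lies below $(i,j)$ and has $H=Q>h$.

If the west chain has a cell $(i,c^*-1)$ in the matrix, then (7) gives $i>b^*$ and $P(i,c^*-1)=P(i,c^*)+1\le h$. So that cell is not kept.

The west part of $SW(z)$ therefore consists exactly of the cells of $R_z$ with $Q=h$, and these all have $P\ge h$. Symmetrically, the south part consists of the cells of $R_z$ with $P=h$, and these all have $Q\ge h$. This proves (b).

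(c) Let $p\in D_z$ and put $g=H(p)\ge h$. Starting at $p$, repeatedly step up if $Q>g$, and otherwise step right if $P>g$. These steps preserve $P,Q\ge g$, and by (6) they stay in $R_z$. We stop at a cell $y$ with $P=Q=g$, which is a zero. The reversed path is an $H(y)$-walk from $y$ to $p$. Applying (a) and (b) to $y$ gives $p\in R_y$ and then $p\in SW(y)$. ∎

*Proof of the Theorem.* Let $z=z_t\in Z$. The zeros in the rectangle $R_z$ are $z_s,\dots,z_t$ for some $s\le t$. They all belong to $Z$, by Lemma 3(b), (5) and closedness. Lemma 3(b) and (c) now give $SW(z)\subseteq D_z\subseteq D$, so
$$D=\bigcup_{z\in Z}D_z .$$

Let $y$ be another zero, south-west of $z$. If $y\in R_z$, then $H(y)>H(z)$, so Lemma 3(a) gives $R_y\subseteq R_z$ and hence $D_y\subseteq D_z$. Otherwise, Lemma 3(a) puts $R_y$ strictly below and strictly to the left of $R_z$. After discarding redundant terms, $D$ is thus a union of blocks $D_z$, each strictly below and strictly to the left of the next.

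Each row or column meets at most one block, and the two given corners in (D2) lie in a single block. So it suffices to check the three conditions for one block $D_z$. Put $h=H(z)$.

**(D1)** Suppose $(i,j)\in D_z$ and $(i+1,j)\notin D_z$, where $i<m$. Then $H(i+1,j)<h$ by Lemma 3(a). A step down raises $Q$, so $P(i+1,j)<h$. Hence $h\le\lambda_i-j<h+a_i$, which leaves at most $a_i$ values of $j$. The statement for columns follows symmetrically.

**(D2)** On a rectangle, $Q$ is smallest at the top left corner and $P$ is smallest at the bottom right corner. If both corners lie in $D_z$, the whole rectangle therefore does.

**(D3)** Move right from $p\in D_z$. At each step $P$ drops by one and $Q$ does not drop. By (6), $P$ reaches $h$ within $R_z$. Thus $\operatorname{arm}(p)=P(p)-h$. Symmetrically, $\operatorname{leg}(p)=Q(p)-h$. The difference is $P(p)-Q(p)=A(p)$.

The Proposition now gives the Theorem. ∎

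**Example.** The running example $[00020;0;0210]$ of [SHK] is $\lambda=(8,8,8,8,6,6\mid-6,-6,-8,-9,-9)$. With the positions of the zeros of $A$ boxed,
$$H=\begin{pmatrix}0&0&2&3&\boxed3\\1&1&3&\boxed4&3\\2&2&4&4&3\\3&3&\boxed5&4&3\\4&\boxed4&3&2&1\\\boxed5&4&3&2&1\end{pmatrix}.$$
The entries $3$ form $SW(z_5)$, the entries $4$ form $SW(z_2)\cup SW(z_4)$, and the entries $5$ form $SW(z_1)\cup SW(z_3)$. This agrees with display (6.3) of [SHK]. When $Z$ contains all five zeros, $f_D$ is the product of the nineteen $f_{ij}$ with $H(i,j)\ge3$.
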